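\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal presentations for K\"ahler groups]{Minimal presentations and Dehn functions for K\"ahler groups with arbitrary finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each of the K\"ahler groups of Dimca, Papadima and Suciu we give an explicit presentation with the least possible number of generators and of relations. We also find a classifying space with the least possible number of cells in every dimension in which this number is finite. Finally, we prove that in the case of three factors the Dehn function is quartic.
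\end{abstract}

\maketitle

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}; see \cite{ABCKT} for background. They are finitely presented, but their higher finiteness properties can be poor. Recall that a group is of \textit{type $\mathcal F_k$} if some classifying space for it has finitely many cells of dimension at most $k$. For each $r\geq3$, Dimca, Papadima and Suciu \cite{DPS} found K\"ahler subgroups of products of $r$ surface groups which are of type $\mathcal F_{r-1}$ but not $\mathcal F_r$. In response to a question of Suciu, Llosa Isenrich \cite{Llo-pres} computed explicit presentations for the examples $K_r$ in which all surfaces have genus two. Here we find the smallest presentations, for all genera.

Let $r\geq 3$. For $1\leq i\leq r$ let $\Gamma_i$ be the fundamental group of a closed oriented surface $S_i$ of genus $g_i\geq2$, and let $\phi_i:\Gamma_i\to\ZZ^2$ be an epimorphism. Let $d_i$ be the degree of the corresponding map from $S_i$ to the torus; we orient $S_i$ so that $d_i\geq0$. We study
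\[
K=\ker\Big(\phi=\sum_i\phi_i:\ G=\Gamma_1\times\dots\times\Gamma_r\to\ZZ^2\Big).
\]
The groups of \cite{DPS} are those with $d_1=\dots=d_r=2$. Define integers $\beta_k$, $N_m$ and $\varepsilon$ by
\[
\sum_k\beta_kT^k=\frac{\prod_i(1+2g_iT+T^2)}{(1+T)^2},\quad
\sum_mN_mT^m=\prod_i(T+2g_i-4+T^{-1}),\quad
\varepsilon=\sum_{m\geq2}\binom m2N_m .
\]
Introduce sets of letters $C_i^0=\{c_{i,1},\dots,c_{i,2g_i-4}\}$ and $C_i=\{e_i,f_i\}\cup C_i^0$, and words
\[
W_i(x,y)=[x,e_iy^{d_i}]\,[y,f_i]\prod_{l=1}^{g_i-2}[c_{i,2l-1},c_{i,2l}].
\]
Here $[a,b]=aba^{-1}b^{-1}$, and for sets $A,B$ we write $[A,B]=\{[a,b]\mid a\in A,b\in B\}$. Our main result is the following.

\begin{theorem}\label{thmPres}
The group $K$ has the presentation $\langle\cX\mid\cR_1,\cR_2,\cR_3\rangle$, where
\[
\cX=\{u_i\mid i\neq1\}\cup\{v_i\mid i\neq2\}\cup C_1\cup\dots\cup C_r
\]
and, with $p=u_3^{-1}$, $q=v_3^{-1}$, $A=\{v_1\}\cup C_1$, $B=\{u_2\}\cup C_2$, $D_k=\{u_k,v_k\}\cup C_k$,
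\[
\cR_1=\left\{\begin{array}{ll}
{}[D_k,D_l], & 3\leq k<l\leq r,\\
{}[A,D_k\setminus\{u_k\}],\ [B,D_k\setminus\{v_k\}], & 3\leq k\leq r,\\
{}[A,u_kp],\ [B,v_kq], & 4\leq k\leq r,\\
{}[C_1,C_2],\ [C_1,u_2p],\ [C_2,v_1q],\ v_1qu_2q^{-1}(u_2pv_1p^{-1})^{-1}
\end{array}\right\},
\]
\[
\cR_2=\{W_1(p,v_1),\ W_2(u_2,q),\ W_k(u_k,v_k),\ 3\leq k\leq r\}.
\]
The set $\cR_3$ is empty for $r\geq4$. For $r=3$, with $h_1=p^{-1}qp$, $h_2=q^{-1}pq$, $h_3=pv_1p^{-1}$,
\[
\cR_3=\{[v_1,h_1],\ [u_2,h_2],\ [v_1,p^{-2}qp^2],\ [C_i^0,h_i],\ i=1,2,3\}.
\]
There are $\beta_1$ generators. There are $\beta_2$ relations if $r\geq4$, and $\beta_2+\varepsilon$ if $r=3$. If $r\geq4$ or $\gcd(d_1,\dots,d_r)\neq1$, and so for every group of Dimca, Papadima and Suciu, no presentation of $K$ has fewer generators and none has fewer relations.
\end{theorem}

For $K_r$ this gives $4r-2$ generators, with $33$ relations if $r=3$ and $8r^2-15r+3$ relations if $r\geq4$. The minimality is the two-dimensional case of a result which covers all dimensions below $r$.

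\begin{theorem}\label{thmCells}
The group $K$ has a classifying space with exactly $\beta_k$ cells of dimension $k$ for each $k\leq r-2$, and exactly $\beta_{r-1}+\varepsilon$ cells of dimension $r-1$. No classifying space for $K$ has fewer cells in any dimension $k\leq r-2$. If $\gcd(d_1,\dots,d_r)\neq1$, the same is true in dimension $r-1$.
\end{theorem}

We do not determine the least number of $(r-1)$-cells when $\gcd(d_1,\dots,d_r)=1$. This case does not occur among the groups of \cite{DPS}.

Having a presentation, one next asks how many applications of its relations are needed to reduce a trivial word of length $n$. This is measured by the Dehn function $\delta_K(n)$. Llosa Isenrich and Tessera \cite{LT} showed that $n^3\preccurlyeq\delta_{K_3}(n)\preccurlyeq n^6$. We find the exact growth.

\begin{theorem}\label{thmDehn}
We have $\delta_K(n)\asymp n^4$ if $r=3$, and $\delta_K(n)\asymp n^2$ if $r\geq4$. This remains true if the $\phi_i$ are only assumed to have images of finite index.
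\end{theorem}

\begin{corollary}
The Dehn function of a K\"ahler subgroup of a direct product of three surface groups is linear, quadratic or quartic. It is quartic exactly when the group is not of type $\mathcal F_3$.
\end{corollary}

\begin{proof}
By \cite[Corollary 1.3]{Llo-hyp}, such a group is virtually either a product of a free abelian group and surface groups, or one of the kernels in Theorem \ref{thmKahler} below with $r=3$. In the first case it is of type $\mathcal F_3$ with linear or quadratic Dehn function. In the second it is not of type $\mathcal F_3$, and Theorem \ref{thmDehn} applies.
\end{proof}

The closest earlier work, besides \cite{Llo-pres} and \cite{LT}, concerns kernels in products of free groups. Presentations for such kernels were found by Dison \cite{Dis} and by Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{ABILM1}. The new part of Theorem \ref{thmDehn} is the quartic lower bound. The quadratic case follows from work of Kropholler and Llosa Isenrich \cite{KL}. The quartic upper bound follows from the computation of the Dehn function of the Bridson--Dison group in \cite{ABILM2}, by a reduction to free groups of a kind that appears in \cite{ABILM1}. Our lower bound is modelled on the braid invariant of \cite{ABILM2}. We replace the braid by a $\ZZ/2$-valued invariant which survives the surface relations. For Theorem \ref{thmCells} we cancel cells in the spirit of discrete Morse theory \cite{For}, and we compute homology with modules over an exterior algebra, as in \cite{BGG}.

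Section \ref{secGroups} describes the groups and puts the $\phi_i$ in a normal form. The presentation is established in Sections \ref{secPrelim} and \ref{secPres}. In Section \ref{secCells} we prove Theorem \ref{thmCells} and deduce the minimality in Theorem \ref{thmPres}. Section \ref{secDehn} treats the Dehn function.

\section{The examples of Dimca, Papadima and Suciu}\label{secGroups}

The following was proved in \cite{DPS} for double covers and in \cite{Llo-br} in general.

\begin{theorem}\label{thmKahler}
Let $r\geq3$, let $S_i\to E$ be branched covers of an elliptic curve, and suppose that their sum $S_1\times\dots\times S_r\to E$ is surjective on fundamental groups. Then the kernel of $G\to\pi_1E$ is the fundamental group of a smooth generic fibre. It is K\"ahler and of type $\mathcal F_{r-1}$, but not of type $\mathcal F_r$.
\end{theorem}

A double cover with non-empty branch locus is surjective on fundamental groups. So the groups of \cite{DPS} do belong to our family, with all $d_i=2$. Let $\mu_1,\mu_2$ be the standard basis of $\ZZ^2$. The next lemma is a version of the classical normal form for maps to a torus.

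\begin{lemma}\label{lemNormal}
There is a presentation $\Gamma_i=\langle x_i,y_i,C_i\mid W_i(x_i,y_i)\rangle$ in which $\phi_i(x_i)=\mu_1$, $\phi_i(y_i)=\mu_2$ and $\phi_i(C_i)=0$. Its presentation complex is homotopy equivalent to $S_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. The coordinates $\xi,\eta\in H^1(S;\ZZ)$ of $\phi$ form a basis of a direct summand, and $\xi\cdot\eta=d$. As the cup product is unimodular, there is $\theta$ with $\xi\cdot\theta=1$ and $\eta\cdot\theta=0$. The class $\eta-d\theta$ lies in $\langle\xi,\theta\rangle^\perp$, which is non-zero because $g\geq2$. Write $\eta-d\theta=k\lambda$ with $\lambda,\lambda'\in\langle\xi,\theta\rangle^\perp$ and $\lambda\cdot\lambda'=1$. Since $\eta$ is primitive, $\gcd(k,d)=1$.

Put $\theta'=\theta-k\xi-d\lambda'$. Then $\xi\cdot\theta'=1$ and $\eta\cdot\theta'=0$. The class $\eta'=\eta-d\theta'=k\lambda+dk\xi+d^2\lambda'$ is primitive and orthogonal to $\xi$ and $\theta'$. Hence $\xi,\theta',\eta'$ begin a symplectic basis. The mapping class group surjects onto the symplectic group, so this basis is dual to standard generators $a_1,b_1,\dots,a_g,b_g$ of $\Gamma$. Then $\phi(a_1)=\mu_1$, $\phi(b_1)=d\mu_2$, $\phi(a_2)=\mu_2$, and $\phi$ kills the other generators. Take $x=a_1$, $y=a_2$, $e=b_1a_2^{-d}$, $f=b_2$, and let $C^0$ consist of the remaining generators. This is a change of free basis in the standard presentation.
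\end{proof}

We map $\cX$ to $K$ by
\begin{equation}\label{eqGens}
u_i\mapsto x_ix_1^{-1},\qquad v_i\mapsto y_iy_2^{-1},\qquad c\mapsto c\quad(c\in C_i).
\end{equation}
Thus $p\mapsto x_1x_3^{-1}$ and $q\mapsto y_2y_3^{-1}$. Inspecting each coordinate shows that all words in $\cR_1$, $\cR_2$ and $\cR_3$ become trivial. For $\cR_2$ one uses that $x$ and $y$ have exponent sum zero in $W_i(x,y)$.

\section{Preliminary results}\label{secPrelim}

Let $\cR_3^+$ be defined as $\cR_3$, but with $C_i$ in place of $C_i^0$. The words in $\cR_3^+$ are also trivial in $K$. Put
\[
Q=\langle\cX\mid\cR_1,\cR_2,\cR_3^+\rangle.
\]
We will need the \textit{free variant} of this set-up as well. In it the $C_i$ are arbitrary finite sets, possibly empty, $\Gamma_i$ is replaced by the free group on $x_i,y_i,C_i$, and $\cR_2$ is omitted. Lemma \ref{lemAut} and Proposition \ref{propPres} hold in the free variant with the same proofs.

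Define automorphisms $\alpha,\beta$ of the free group $F(\cX)$ by $\alpha(a)=pap^{-1}$ for $a\in A$ and $\beta(b)=qbq^{-1}$ for $b\in B$, with all other generators fixed. They commute.

\begin{lemma}\label{lemAut}
The maps $\alpha$ and $\beta$ induce automorphisms of $Q$.
\end{lemma}

\begin{proof}
We show that $\alpha^{\pm1}$ and $\beta^{\pm1}$ send relators to words which are trivial in $Q$.

\textit{Case $r\geq4$.} Let $k\in\{3,4\}$. In $Q$ the elements $u_3,u_4$ commute, and $u_4u_3^{-1}$ commutes with $A$. Hence $\alpha^{\pm1}(a)=u_k^{\mp1}au_k^{\pm1}$ in $Q$ for $a\in A$. Moreover, $u_k$ commutes with every generator outside $A\cup(D_k\setminus\{u_k\})$. A relator with no letter from $A$ is fixed by $\alpha$. Each other relator avoids $D_k\setminus\{u_k\}$ for some $k\in\{3,4\}$, so in $Q$ its image under $\alpha^{\pm1}$ equals its conjugate by $u_k^{\mp1}$. The same argument with $B$ and $v_k$ applies to $\beta$.

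\textit{Case $r=3$.} Write $u=u_2$ and $v=v_1$. For $a\in A$ and $b\in B$ put $a^{(m)}=p^map^{-m}$ and $b^{(n)}=q^nbq^{-n}$. Let $\chi(u)=\chi(v)=1$ and $\chi=0$ on $C_1\cup C_2$. Consider the relations
\begin{itemize}
\item[(I$_m$)] $a^{(m)}$ commutes with $q$ and $C_3$, for all $a\in A$;
\item[(II$_n$)] $b^{(n)}$ commutes with $p$ and $C_3$, for all $b\in B$;
\item[(III$_{m,n}$)] $a^{(m)}b^{(n+\chi(a))}=b^{(n)}a^{(m+\chi(b))}$, for all $a\in A$, $b\in B$.
\end{itemize}
The set $\cR_1$ amounts to I$_0$, II$_0$ and III$_{0,0}$. The set $\cR_3^+$ says that $q$ commutes with all $a^{(1)}$ and with $v^{(2)}$, that $p$ commutes with all $b^{(1)}$, and that $C_3$ commutes with $v^{(1)}$. The maps $\alpha$ and $\beta$ shift $m$ and $n$ respectively, and they send each word of $\cR_2$ to a conjugate of itself. So it suffices to show that I$_m$, II$_n$ and III$_{m,n}$ hold in $Q$ for all $m,n\in\ZZ$.

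Since $p$ commutes with $b^{(0)}$ and $b^{(1)}$, conjugating III$_{0,0}$ by $p^m$ gives III$_{m,0}$. In particular
\begin{equation}\label{eqRecA}
a^{(m+1)}=u^{-1}a^{(m)}u^{(\chi(a))}.
\end{equation}
The set $C_3$ commutes with $u$, $v$ and $v^{(1)}$, hence with $u^{(1)}=v^{-1}uv^{(1)}$. By \eqref{eqRecA} it commutes with all $a^{(m)}$.

Let $w$ be either an element of $C_1$ or the element $v^{(1)}v^{-1}$, and put $w^{(m)}=p^mwp^{-m}$. In both cases \eqref{eqRecA} gives $w^{(m+1)}=u^{-1}w^{(m)}u$, and $q$ commutes with $w^{(0)}$ and $w^{(1)}$. Conjugating the equation for $m=0$ first by $q$ and then by $p^m$ gives
\[
w^{(m+1)}=(u^{(1)})^{-1}w^{(m)}u^{(1)}.
\]
On the other hand $qw^{(m+1)}q^{-1}=(u^{(1)})^{-1}(qw^{(m)}q^{-1})u^{(1)}$. So $q$ commutes with $w^{(m+1)}$ if and only if it commutes with $w^{(m)}$. Hence $q$ commutes with all $w^{(m)}$, and therefore with all $a^{(m)}$. This proves I$_m$.

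Now conjugating III$_{m,0}$ by $q^n$ gives III$_{m,n}$. In particular
\[
b^{(n+1)}=(v^{(m)})^{-1}b^{(n)}v^{(m+\chi(b))}\quad\text{for all }m,n.
\]
The case $m=0$ shows that $C_3$ commutes with all $b^{(n)}$. Comparing the case $m=1$ with the conjugate by $p$ of the case $m=0$ shows that $p$ commutes with $b^{(n+1)}$ if and only if it commutes with $b^{(n)}$. This proves II$_n$.
\end{proof}

\section{Construction of the presentation}\label{secPres}

\begin{proposition}\label{propPres}
The map \eqref{eqGens} induces an isomorphism $Q\to K$.
\end{proposition}

\begin{proof}
Form $Q\rtimes\ZZ^2$, where the generators $s,t$ of $\ZZ^2$ act by $\alpha,\beta$. Conjugation by $x_1$ and $y_2$ acts on the elements \eqref{eqGens} as $\alpha$ and $\beta$ do. So \eqref{eqGens} extends to a homomorphism $\pi:Q\rtimes\ZZ^2\to G$ with $s\mapsto x_1$ and $t\mapsto y_2$, and $\phi\circ\pi$ is the projection to $\ZZ^2$. It suffices to show that $\pi$ is an isomorphism. We claim that
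\[
x_1\mapsto s,\quad y_2\mapsto t,\quad x_i\mapsto u_is\ (i\neq1),\quad y_i\mapsto v_it\ (i\neq2),\quad c\mapsto c
\]
defines a homomorphism on $G$. It is then inverse to $\pi$, as one sees on generators.

For $k\geq3$ the elements $u_ks$, $v_kt$ and $C_k$ commute with $s$, $t$, $A$, $B$ and with $D_l$ for $3\leq l\neq k$. Here we use that $u_ks$ acts on $A$ as $u_kp$ does, and that $v_kt$ acts on $B$ as $v_kq$ does. So they commute with the images of the generators of all other factors. For the first two factors, $s$ commutes with $t$ and $B$, and $t$ commutes with $A$. The remaining commutators are
\[
[C_1,C_2],\quad[C_1,u_2s],\quad[C_2,v_1t],\quad[v_1t,u_2s].
\]
They vanish by the last line of $\cR_1$.

Finally, $W_i(Xg,Yg')=W_i(X,Y)$ whenever $g,g'$ commute with each other and with $X$, $Y$ and $C_i$. Apply this with $(g,g')=(p^{-1}s,t)$ for $i=1$, with $(s,q^{-1}t)$ for $i=2$, and with $(s,t)$ for $i\geq3$. It shows that the surface relators are sent to the words of $\cR_2$.
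\end{proof}

Let $L_r$ be the kernel of the map $F_2\times\dots\times F_2\to\ZZ^2$ on $r$ factors which is the abelianisation on each factor. The free variant with all $C_i$ empty is a presentation of $L_r$.

\begin{proposition}\label{propSix}
For $r=3$, the six relations $[e_i,h_i]$ and $[f_i,h_i]$ follow from $\cR_1\cup\cR_2\cup\cR_3$.
\end{proposition}

\begin{proof}
These sets contain the defining relations of $L_3$. So we may use every identity between $p$, $q$, $u=u_2$ and $v=v_1$ which holds in $F_2\times F_2\times F_2$. Define $X,Y,\xi,\eta$ by the table below, and put $\xi'=Y^{-1}\xi Y$ and $\eta'=X^{-1}\eta X$.
\[
\begin{array}{c|cc|cc|c|c}
i&X&Y&\xi&\eta&h_i&\text{identity in }L_3\\\hline
1&p&v&up&q&\eta'&\xi'\eta'=\eta\xi\\
2&u&q&p&vq&\xi'&\eta'\xi'=\xi\eta\\
3&p^{-1}&q^{-1}&u&v&\eta'&\eta\xi'=\xi\eta'
\end{array}
\]
In $L_3$ we have $[\xi,X]=[\eta,Y]=1$. Also $\xi$ and $\eta$ have trivial $i$-th coordinate, whereas $[X,Y^{d_i}]$ lies in the $i$-th factor, so they commute with it. By $\cR_1$ they commute with $C_i$. The $i$-th word of $\cR_2$ is
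\[
W_i(X,Y)=(Xe_iX^{-1})\cdot[X,Y^{d_i}]\cdot e_i^{-1}\cdot(Yf_iY^{-1})\cdot(\text{a word in }C_i).
\]
The element $\xi$ commutes with all factors other than $Yf_iY^{-1}$, hence also with that one. Thus $[f_i,\xi']=1$, and in the same way $[e_i,\eta']=1$. The last column shows that $\langle\xi,\eta,\xi'\rangle=\langle\xi,\eta,\eta'\rangle$. This subgroup contains $h_i$ and commutes with both $e_i$ and $f_i$.
\end{proof}

Hence $K=\langle\cX\mid\cR_1,\cR_2,\cR_3\rangle$. With $n_i=2g_i$ we have $|\cX|=\sum_in_i-2=\beta_1$ and
\begin{align*}
|\cR_1|+|\cR_2|&=\sum_{3\leq k<l}n_kn_l+(n_1+n_2-2)\Big(\sum_{k\geq3}n_k-1\Big)+(n_1-1)(n_2-1)+r\\
&=\sum_{i<j}n_in_j-2\sum_in_i+r+3=\beta_2 .
\end{align*}
For $r=3$ we have $|\cR_3|=3+\sum_i(2g_i-4)=3N_3+N_2=\varepsilon$. Only the minimality in Theorem \ref{thmPres} remains to be proved.

\section{Proof of Theorems \ref{thmPres} and \ref{thmCells}}\label{secCells}

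Let $Z$ be the product of the presentation complexes of Lemma \ref{lemNormal}, and let $\widehat Z$ be its cover with group $K$. This is a classifying space for $K$. The cells of the $i$-th factor are a vertex $o$, edges $x,y,e,f$, the edges in $C_i^0$, and a $2$-cell $W$. So the cells of $Z$ are words $\omega$ of length $r$ in these letters, and the cells of $\widehat Z$ are pairs $(\omega,n)$ with $n\in\ZZ^2$.

An \textit{$s$-move} replaces one $x$ by $o$, or one $W$ by $e$. A \textit{$t$-move} replaces one $y$ by $o$, or one $W$ by $f$. Suppose that $\omega'$ is obtained from $\omega$ by an $s$-move. By the form of $W_i$, the faces of $(\omega,n)$ above $\omega'$ are $(\omega',n)$ and $(\omega',n+\mu_1)$. Both are regular, that is, covered exactly once by the attaching map. The same holds for $t$-moves with $\mu_2$.

Divide the letters into classes: first $\{o,x,y\}$, then each element of $C_i^0$ on its own, and last $\{e,f,W\}$. A \textit{stratum} is the set of words with a prescribed class at each position. We order the strata lexicographically. Every proper face of a cell arises from a move or lies in an earlier stratum.

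Consider a stratum with $a$ positions of class $\{o,x,y\}$ and $b$ positions of class $\{e,f,W\}$. We identify it with $\{o,x,y\}^a\times\{e,f,W\}^b$. There are $N_m$ strata with $a-b=m$. Put
\begin{align*}
E_i&=y^ix^{a-i}\quad(0\leq i\leq a),&P_i&=y^{i-1}ox^{a-i}\quad(1\leq i\leq a),\\
F_j&=f^je^{b-j}\quad(0\leq j\leq b),&U_j&=f^{j-1}We^{b-j}\quad(1\leq j\leq b).
\end{align*}
The \textit{core} of the stratum is the set of words $E_iF_j$, $P_iF_j$, $E_iU_j$, $P_iU_j$. The words $P_iF_j$ have dimension $r-1$, the words $E_iF_j$ and $P_iU_j$ have dimension $r$, and the words $E_iU_j$ have dimension $r+1$. The \textit{weight} of the core is $a(b+1)+\binom{a-b}2$ if $a-b\geq2$, and $a(b+1)$ otherwise.

A \textit{block of dimension $k$} consists of a word of dimension $k+2$ and the three words obtained from it by an $s$-move at one given position, a $t$-move at another given position, or both. We will use three lemmas, which are proved after the theorems.

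\begin{lemma}\label{lemPartition}
Each stratum can be partitioned into its core and blocks. These pieces can be ordered so that every move leads to the same piece or to an earlier one.
\end{lemma}

Let $B_k$ be the total number of blocks of dimension $k$, and let $\Omega$ be the total weight of all cores.

\begin{lemma}\label{lemUpper}
The complex $\widehat Z$ is homotopy equivalent to a CW complex with $B_k$ cells of dimension $k$ for $k\leq r-2$, and $B_{r-1}+\Omega$ cells of dimension $r-1$.
\end{lemma}

\begin{lemma}\label{lemLower}
For every field $\FF$ and $k\leq r-2$ we have $\dim H_k(K;\FF)=B_k$. If all $d_i$ vanish in $\FF$, then $\dim H_{r-1}(K;\FF)=B_{r-1}+\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thmPres} and \ref{thmCells}]
Counting the cells of $Z$ by means of Lemma \ref{lemPartition} gives
\[
\prod_i(1+2g_iT+T^2)\equiv(1+T)^2\sum_kB_kT^k+T^{r-1}\sum_{\text{strata}}a(b+1)\pmod{T^r}.
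\]
Hence $B_k=\beta_k$ for $k\leq r-2$, and $B_{r-1}+\Omega=\beta_{r-1}+\varepsilon$. A classifying space has at least $\dim H_k(K;\FF)$ cells of dimension $k$. So Theorem \ref{thmCells} follows from Lemmas \ref{lemUpper} and \ref{lemLower}. Any presentation complex of $K$ is the $2$-skeleton of a classifying space, which gives the minimality in Theorem \ref{thmPres}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemPartition}]
First consider a word in $\{o,x,y\}^a$. Let $i$ be the first position whose letter is not $y$, and let $j$ be the first position after $i$ whose letter is not $x$. The words for which $i$ or $j$ does not exist are exactly the $E_l$ and $P_l$. The other words fall into the blocks
\[
y^{i-1}\,\{x,o\}\,x^{j-i-1}\,\{y,o\}\,\lambda,
\]
indexed by $i$, $j$ and the suffix $\lambda$. A move which leaves such a block leads to a block with lexicographically smaller $(i,j,\dim\lambda)$. So we list the blocks in this order and put $\{E_l,P_l\}_l$ last.

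The substitution $o\mapsto W$, $x\mapsto e$, $y\mapsto f$ reverses all moves and preserves their types. It therefore gives a partition of $\{e,f,W\}^b$ into $\{F_l,U_l\}_l$ and blocks, which we take in the reverse order.

Now order the products of a piece of $\{o,x,y\}^a$ with a piece of $\{e,f,W\}^b$ lexicographically. One product is the core. In every other product one factor is a block. We split such a product into blocks according to the word in the other factor, in order of increasing dimension.
\end{proof}

The other two proofs rest on the same count. Fix a stratum and an integer $L\geq1$. Let $\Delta_L$ be the graph whose vertices are the integer triples $(i,j,k)$ with $0\leq j\leq b$ and $0\leq k\leq L$, and in which $(i,j,k)$ is joined to $(i+1,j,k+1)$ and to $(i,j-1,k+1)$. Call a vertex \textit{void} if $i\notin[1,a]$. The components of $\Delta_L$ are the level sets of $i-j-k$. The level set with value $\ell$ has no void vertex exactly when $1\leq\ell\leq a-b-L$. Summing over $L$, we obtain
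\begin{equation}\label{eqCount}
a(b+1)+\sum_{L\geq1}\#\{\text{components of }\Delta_L\text{ without void vertices}\}=\text{weight of the core}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemUpper}]
Adding the cells above one piece at a time gives a finite filtration of $\widehat Z$ by subcomplexes. Let $Y'\subset Y$ be one step. We show that, up to homotopy equivalence relative to $Y'$, a block of dimension $k$ attaches one $k$-cell. We also show that a core attaches as many $(r-1)$-cells as its weight, together with cells of dimension at least $r$. The lemma then follows by induction along the filtration.

\textit{Blocks.} In the $\ZZ^2$-cover of a factor, the cells $(x,n)$ and $(o,n)$ with $n\in\ZZ\mu_1$ form a line $\RR\times D^0$. The cells $(W,n)$ and $(e,n)$ with $n\in\ZZ\mu_1$ form the interior of a strip $\RR\times D^1$, whose boundary is attached along edges other than $e$. The same holds for $t$-moves in the direction $\mu_2$. Taking products, $Y$ is obtained from $Y'$ by attaching $\RR^2\times D^k$ along $\RR^2\times\partial D^k$. So $Y$ deformation retracts to $Y'\cup(\{0\}\times D^k)$.

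\textit{Cores.} Write $[i,j;n]$ for the $(r-1)$-cell $(P_iF_j,n)$, and call this symbol void if $i\notin[1,a]$. The proper faces outside $Y'$ of the $r$-cells are the non-void ones among
\begin{align}
(E_iF_j,n):&\quad[i,j;n],\ [i,j;n+\mu_2],\ [i+1,j;n],\ [i+1,j;n+\mu_1],\label{eqE}\\
(P_iU_j,n):&\quad[i,j;n],\ [i,j;n+\mu_2],\ [i,j-1;n],\ [i,j-1;n+\mu_1].\label{eqU}
\end{align}
All of them are regular. Identify the vertex $(i,j,k)$ of $\Delta_L$ with $[i,j;(k,L-k)]$. Let $Y''$ be the union of $Y'$, all cells $[i,j;0]$, and one cell from each component without void vertices of each $\Delta_L$. By \eqref{eqCount}, the number of cells added is the weight.

By Zorn's lemma there is a subcomplex $Y'''\supset Y''$ of $Y$ which is maximal such that $Y''\to Y'''$ is a homotopy equivalence. Call a symbol \textit{reached} if it is void or lies in $Y'''$. If three of the four symbols in \eqref{eqE} or \eqref{eqU} are reached, then so is the fourth, since otherwise we could enlarge $Y'''$ by an elementary expansion. It remains to show that all symbols are reached, for then $Y\setminus Y'''$ has only cells of dimension at least $r$.

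First let $n=(n_1,n_2)$ with $n_1,n_2\geq0$. We use induction on $L=n_1+n_2$, the case $L=0$ being clear. Consider an edge of $\Delta_L$ with a non-void endpoint. Its endpoints are the second and fourth symbols in an instance of \eqref{eqE} or \eqref{eqU} whose first and third symbols are reached by induction. So if one endpoint is reached, the other is too. Every component of $\Delta_L$ contains a reached vertex, and the induction step follows.

Next suppose that all $[i,j;n]$ with $n_2\geq0$ are reached, for some $0\leq i<a$; this holds for $i=0$. By \eqref{eqE}, for $n_2\geq0$ the symbol $[i+1,j;n]$ is reached if and only if $[i+1,j;n+\mu_1]$ is. So by induction on $i$ all symbols with $n_2\geq0$ are reached. Finally, the same argument in the direction $\mu_2$, with $i$ decreasing from $a+1$, reaches all symbols.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemLower}]
Let $\Lambda=\FF[s^{\pm1},t^{\pm1}]$ be the group algebra of $\ZZ^2$, and put $\sigma=s-1$ and $\tau=t-1$. The chain complex of $\widehat Z$ is the tensor product over $\Lambda$ of the chain complexes of the $\ZZ^2$-covers of the factors. In a factor of degree $d$,
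\[
\partial x=\sigma o,\qquad\partial y=\tau o,\qquad\partial W=\sigma e+\tau f+(1+t+\dots+t^{d-1})\kappa,\qquad\kappa=\sigma y-\tau x,
\]
and the other edges are cycles. Write $1+\dots+t^{d-1}=d+\tau\rho$ with $\rho\in\Lambda$. Replace the basis element $f$ by the cycle $f+\rho\kappa$, which we again call $f$. Then
\begin{equation}\label{eqBoundary}
\partial W=\sigma(e+dy)+\tau(f-dx).
\end{equation}
So the chain complex of $\widehat Z$ is $\Lambda\otimes V$ with $\partial=\sigma D_s+\tau D_t$. Here $V$ is the graded $\FF$-vector space with the words as a basis, and $D_s,D_t$ make $V$ a module over the exterior algebra $\mathcal E$ on two generators. The operator $D_s$ is a signed sum of all $s$-moves, plus terms which are multiples of some $d_i$ and lie in earlier strata. The same holds for $D_t$ and $t$-moves.

The ordered partition therefore gives a filtration of $V$ by submodules. The quotient belonging to a block is free of rank one. Free $\mathcal E$-modules are projective and injective, so these quotients split off as direct summands. The remaining summand $V'$ has a filtration whose quotients belong to the cores, so it vanishes in degrees below $r-1$. A block of dimension $k$ contributes the Koszul complex of $\sigma,\tau$, whose homology is $\FF$ in degree $k$. Hence
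\[
H_k(K;\FF)\cong\FF^{B_k}\oplus H_k(\Lambda\otimes V'),
\]
which proves the first claim.

If all $d_i$ vanish in $\FF$, then $V$ is the direct sum of its strata, and $V'$ is the direct sum of the modules of the cores. For one core, reorder the tensor factors so that the positions of class $\{o,x,y\}$ come first and those of class $\{e,f,W\}$ second, and replace $F_j$ by $(-1)^jF_j$. The homology in degree $r-1$ is then generated over $\Lambda$ by the $P_iF_j$, subject to
\[
\tau P_iF_j=\sigma P_{i+1}F_j\quad(0\leq i\leq a),\qquad\tau P_iF_j=\sigma P_iF_{j-1}\quad(1\leq j\leq b),
\]
where $P_0=P_{a+1}=0$. Let $M$ be the graded $\FF[\sigma,\tau]$-module with this presentation. Its degree zero part has dimension $a(b+1)$. Its part of degree $L\geq1$ is spanned by the monomials $\sigma^k\tau^{L-k}P_iF_j$. The relations between them identify adjacent vertices of $\Delta_L$, where void vertices are zero. By \eqref{eqCount}, $\dim M$ is the weight of the core. As $\sigma$ and $\tau$ act nilpotently on $M$, inverting $s$ and $t$ does not change $M$. This proves the second claim.
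\end{proof}

\begin{remark}
Suppose that all $d_i\neq0$ and $\FF=\mathbb Q$. By \eqref{eqBoundary}, the $\mathcal E$-module of each factor is the sum of a free module and a trivial module in degree one. So $V$ is the sum of a free module and a trivial module in degree $r$, and $b_{r-1}(K)=\beta_{r-1}$. For the groups of \cite{DPS}, the $\varepsilon$ additional cells are thus forced by $2$-torsion in $H_{r-1}(K;\ZZ)$.
\end{remark}

\section{Proof of Theorem \ref{thmDehn}}\label{secDehn}

The \textit{area} of a trivial word is the least number of conjugates of relators and their inverses whose product is freely equal to it. The Dehn function is the largest area of a trivial word of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$, and $f\asymp g$ if also $g\preccurlyeq f$. Up to $\asymp$, the Dehn function is independent of the finite presentation and is unchanged by passing to subgroups of finite index. We will use the following result on the groups $L_r$ from Section \ref{secPres}.

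\begin{theorem}[{\cite{KL} for $r\geq4$, \cite{ABILM2} for $r=3$}]\label{thmFree}
The Dehn function of $L_r$ is quadratic for $r\geq4$ and quartic for $r=3$.
\end{theorem}

\begin{lemma}\label{lemDehnUp}
We have $\delta_K\preccurlyeq\delta_{L_r}$.
\end{lemma}

\begin{lemma}\label{lemDehnLow}
If $r=3$ and all $d_i$ are even, then $\delta_K(n)\succcurlyeq n^4$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmDehn}]
If the $\phi_i$ have images of finite index, replace $\ZZ^2$ by the intersection of these images and each $\Gamma_i$ by its preimage. This replaces $K$ by a subgroup of finite index, so we may assume that the $\phi_i$ are onto. The upper bounds follow from Theorem \ref{thmFree} and Lemma \ref{lemDehnUp}. The group $K$ contains $\ZZ^2$, so it is not hyperbolic and $\delta_K(n)\succcurlyeq n^2$. For $r=3$, replace $\Gamma_i$ by the kernel of the map to $\ZZ/2$ which is non-zero on $f_i$ and on no other generator. This subgroup still maps onto $\ZZ^2$, now with degree $2d_i$. So Lemma \ref{lemDehnLow} applies to a subgroup of finite index in $K$.
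\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDehnUp}]
Let $\widetilde\Gamma_i$ be the free group on $x_i,y_i,C_i$, and let $\widetilde K=\langle\cX\mid\cR_1,\cR_3^+\rangle$ be the kernel in the free variant. Choose an epimorphism $F_2\to\mathrm{Sym}(2g_i-1)$. The preimage of a point stabiliser is free of rank $2g_i$. It maps onto $F_2^{\mathrm{ab}}=\ZZ^2$, because the alternating group is transitive. By Nielsen moves it has a basis mapping to $\mu_1,\mu_2,0,\dots,0$. Hence $\widetilde K$ is isomorphic to a subgroup of finite index in $L_r$.

Let $w\in F(\cX)$ have length $n$ and be trivial in $K$, and let $(w_1,\dots,w_r)$ be its image in $\widetilde K$. Each $w_i$ has length at most $n$ and is trivial in $\Gamma_i$. Since $\Gamma_i$ is hyperbolic, $w_i$ is a product of $O(n)$ conjugates of $W_i^{\pm1}$. Let $\iota_i:\widetilde\Gamma_i\to F(\cX)$ be the substitution which produces the $i$-th word of $\cR_2$. Then $\iota_i(w_i)$ has area $O(n)$ with respect to $\cR_2$. It represents $(1,\dots,w_i,\dots,1)$ in $\widetilde K$, because $x_i$ and $y_i$ have exponent sum zero in $w_i$. So $w\big(\prod_i\iota_i(w_i)\big)^{-1}$ is trivial in $\widetilde K$ and has length at most $(r+1)n$. Thus $w$ has area at most $\delta_{\widetilde K}((r+1)n)+O(n)$.
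\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDehnLow}]
We attach to each trivial word a region in $\CC^2$ whose volume bounds the area from below.

\textit{Step 1: an invariant of loops.} On $\CC^2$ use coordinates $z_1,z_2$ and put $z_3=-z_1-z_2$. Let $\mathcal U=\{z_1z_2z_3\neq0\}$. Call a loop in $\mathcal U$ \textit{even} if $z_1$, $z_2$ and $z_3$ have even winding number about $0$ along it. Along an even loop we can choose continuous square roots $s_1$ of $z_1$ and $s_2$ of $-z_2$, and they close up. Since $(s_1-s_2)(s_1+s_2)=-z_3$, the functions $s_1\pm s_2$ do not vanish and their winding numbers have the same parity. Let $\nu\in\ZZ/2$ be this parity. It does not depend on the choice of roots. It is invariant under free homotopies in $\mathcal U$ and under positive dilations, and it is additive under concatenation of even loops.

\textit{Step 2: trivial words give even loops.} Fix a finite presentation of $K$ on the generators $C_1\cup C_2\cup C_3$ and
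\[
p=x_1x_3^{-1},\qquad p'=x_2x_3^{-1},\qquad q=y_2y_3^{-1},\qquad q'=y_1y_3^{-1}.
\]
These generate $K$, and the last four also generate $L_3$, since $p'=u_2p$ and $q'=v_1q$. Define $\psi_i:\widetilde\Gamma_i\to F_2=F(x,y)$ by $x_i\mapsto x$, $y_i\mapsto y$,
\[
f_i\mapsto\prod_{l=0}^{d_i/2-1}y^{2l}[x,y]y^{-2l},
\]
and by killing the other generators. Read words in $x,y$ as lattice paths in $\CC$, with $x$ the step $1$ and $y$ the step $\sqrt{-1}$. The loop $\psi_i(W_i)=[x,y^{d_i}][y,\psi_i(f_i)]$ winds twice around the squares $[0,1]\times[l,l+1]$ with $l$ odd and $0\leq l<d_i$, and not at all around the other squares. So every element of $\psi_i(\langle\!\langle W_i\rangle\!\rangle)$ has even winding number about every square.

Assign to $p,q',p',q$ the straight steps $(1,0)$, $(\sqrt{-1},0)$, $(0,1)$, $(0,\sqrt{-1})$ in $\CC^2$. Assign to $c\in C_i$ the loop spelled by a fixed word in these four letters which represents $\psi_i(c)$ in the $i$-th factor of $F_2\times F_2\times F_2$. A word $w$ in the generators then spells a path $\gamma_w$ starting at $0$. Let $w_i\in\widetilde\Gamma_i$ be the $i$-th coordinate of $w$. Up to backtracking, the coordinate $z_i$ of $\gamma_w$ is the lattice path $\psi_i(w_i)$.

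Call $z\in\CC^2$ \textit{generic} if none of $z_1,z_2,z_3$ has an integral real or imaginary part. Then $z+\gamma_w$ lies in $\mathcal U$ for every $w$. If $w$ is trivial in $K$, then $w_i\in\langle\!\langle W_i\rangle\!\rangle$, and so $z+\gamma_w$ is an even loop. For such $w$ define
\[
J(w)=\mathrm{vol}\{z\in\CC^2\text{ generic}\mid\nu(z+\gamma_w)=1\}.
\]
This depends only on the element of the free group given by $w$. It is unchanged by inversion, and also by conjugation, which translates the set. Moreover $J(ww')\leq J(w)+J(w')$.

\textit{Step 3: $J(w)$ is finite.} Let $\rho$ bound the absolute values of the coordinates of $\gamma_w$. For $j=1,2$ we have $|s_j(t)^2-s_j(0)^2|\leq\rho$ along $z+\gamma_w$. So $s_j(t)$ is within $\sqrt\rho$ of $s_j(0)$ or of $-s_j(0)$, and by continuity it stays within $3\sqrt\rho$ of $s_j(0)$. If $\max(|z_1|,|z_2|)>36\rho$, then one of $s_1(0)\pm s_2(0)$ has absolute value greater than $6\sqrt\rho$. The corresponding function $s_1\pm s_2$ has winding number zero, so $\nu=0$. Hence $J(w)<\infty$. Taking the maximum of $J$ over the relators, we find a constant $C$ such that
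\begin{equation}\label{eqArea}
J(w)\leq C\cdot\mathrm{Area}(w)
\end{equation}
for all trivial words $w$.

\textit{Step 4: words with large $J$.} Let $\omega_n=[p^n,q^n]\,[(p')^n,(q')^n]^{-1}$. It has length $8n$. It is trivial in $K$, as both commutators equal $[x_3^{-n},y_3^{-n}]$. The loop $\gamma_{\omega_n}$ is the dilation of $\gamma_{\omega_1}$ by the factor $n$, so $J(\omega_n)=n^4J(\omega_1)$. By \eqref{eqArea} it suffices to show that $J(\omega_1)>0$.

Put $\zeta=-z_2$ and identify $\CC$ with $\RR^2$. Start at any point with $z_1=a\in(-\frac12,0)^2$ and $\zeta=b\in(0,\frac12)^2$. Take $\arg a\in(\pi,\frac{3\pi}2)$ and $\arg b\in(0,\frac\pi2)$, and let $s_1,s_2$ have half these arguments.

The loop of $[p,q]$ bounds the square $z_1\in[a,a+1]$, $\zeta\in[b,b-\sqrt{-1}]$. On this square $\arg z_1\in(\pi,2\pi)$ and $\arg\zeta\in(-\frac\pi2,\frac\pi2)$. So $s_1$ and $s_2$ extend over the square, with $\arg(s_1/s_2)\in(\frac\pi4,\frac{5\pi}4)$. Thus $s_1-s_2$ has no zero on the square, and its winding number along the boundary is $0$.

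The loop of $[p',q']$ bounds the square $z_1\in[a,a+\sqrt{-1}]$, $\zeta\in[b,b-1]$. Here $\arg z_1\in(\frac\pi2,\frac{3\pi}2)$ and $\arg\zeta\in(0,\pi)$, so $\arg(s_1/s_2)\in(-\frac\pi4,\frac{3\pi}4)$. Now $s_1+s_2$ has no zero on the square. So along the boundary $s_1-s_2$ has the same winding number as $s_1^2-s_2^2=z_1-\zeta$. This number is $\pm1$, because $z_1-\zeta$ runs once around the square $a-b+[0,1]^2$, which contains $0$ in its interior.

Hence $\nu(z+\gamma_{\omega_1})=1$ for all these starting points $z$, and $J(\omega_1)\geq\frac1{16}$.
\end{proof}

\end{document}
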